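\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{question}{Open question}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}

\begin{document}

\title{The Schur--Agler radius of the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that von Neumann's inequality on the unit polydisc can fail
for $d$~commuting matrices of norm $d^{-1/2+o(1)}$. This matches the
exponent in a classical positive result of Brehmer and determines
the exponent of decay of the Schur--Agler radius.
\end{abstract}

\maketitle

How small must commuting operators $T_1,\dots,T_d$ on a Hilbert
space be in order to guarantee that
\begin{equation}
\label{eqn:vN}
\|p(T_1,\dots,T_d)\|\le
\sup\{|p(z)|:|z_1|\le1,\dots,|z_d|\le1\}
\end{equation}
for every polynomial~$p$? The dilation theory that S.~Brehmer
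developed in~1961 gives the following sufficient condition
\cite{Brehmer} (see also \cite{Lubin}).

\begin{theorem}[Brehmer]
\label{brehmer}
If $T_1,\dots,T_d$ commute and $\sum_{j=1}^d\|T_j\|^2\le1$, then
\eqref{eqn:vN} holds for every polynomial~$p$.
\end{theorem}

When $d$ is $1$ or~$2$, it is enough that each operator be a
contraction, by the theorems of J.~von Neumann \cite{vN} and
T.~And\^o \cite{Ando}. N.~Th.~Varopoulos \cite{Varopoulos}
discovered that this is no longer so in more variables, and
P.~G.~Dixon \cite{Dixon} estimated the extent of the failure for
homogeneous polynomials of a given degree. The purpose of this note
is to show that, for large~$d$, Brehmer's condition is close to the
truth.

We abbreviate $(T_1,\dots,T_d)$ to~$T$, we use multi-index notation
for monomials, and we write $|z|$ for the Euclidean norm of a
vector~$z$. The \emph{Schur--Agler radius}~$R_d$ is the largest~$r$
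such that \eqref{eqn:vN} holds for all polynomials and all commuting
operators of norm at most~$r$. Equivalently, it is the largest~$r$
such that $f(rz)$ belongs to the Schur--Agler class whenever $f$~is
holomorphic and bounded by~$1$ in the unit polydisc.

Theorem~\ref{brehmer} gives $R_d\ge1/\sqrt d$. By the triangle
inequality, $R_d$ is also at least the Bohr radius~$K_d$ of
H.~P.~Boas and D.~Khavinson \cite{BK}, which is now known to be
asymptotic to $\sqrt{(\log d)/d}$ \cite{BPS}. In the other direction,
G.~Knese \cite{Knese} deduced from Dixon's examples that
\[
R_d\le C\Bigl(\frac{\log d}{d}\Bigr)^{1/4},
\]
and he left open the gap between the exponents $1/2$ and~$1/4$. (A
statement in \cite{GMS} would imply that the exponent is~$1/2$, but
its proof fails in degrees above three; see Remark~\ref{gap}.) We
prove that the exponent is~$1/2$.

\begin{theorem}
\label{main}
There is an absolute constant~$C$ such that, for every~$d$,
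\[
\frac1{\sqrt d}\le R_d\le\frac{C\,e^{3\sqrt{\log d}}}{\sqrt d}.
\]
In particular, $R_d=d^{-1/2+o(1)}$. Moreover, if $q>2$, then there
are tuples of commuting matrices for which $\sum_j\|T_j\|^q$ is
arbitrarily small while \eqref{eqn:vN} fails by an arbitrarily large
factor.
\end{theorem}

Thus the power~$2$ in Theorem~\ref{brehmer} cannot be raised;
Dixon's examples exclude only the powers above~$4$. We have not
determined the subpolynomial factor in~$R_d$.

\begin{question}
Is the ratio $R_d/K_d$ unbounded?
\end{question}

A.~M.~Mantero and A.~Tonge \cite{MT} studied von Neumann's inequality
with the polydisc replaced by the closed unit ball~$B_q$
of~$\ell_q^d$. Let $R_{d,q}$ be the largest~$r$ such that
$\|p(T)\|\le\sup_{B_q}|p|$ for every polynomial~$p$ and every
commuting tuple with $(\|T_1\|,\dots,\|T_d\|)\in rB_q$. Then
$R_{d,\infty}=R_d$. For each of these balls, the exponent turns out
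to be that of the Bohr radius.

\begin{theorem}
\label{balls}
Let $1\le q\le\infty$, and put $\theta=1-1/\min(q,2)$. With the
constant of Theorem~\ref{main},
\[
\tfrac15\,d^{-\theta}\le R_{d,q}\le
C\,e^{3\sqrt{\log d}}\,d^{-\theta}.
\]
\end{theorem}

The lower bound is a consequence of known estimates for Bohr radii.
By \cite{BK} and \cite{Boas}, every polynomial
$p=\sum c_\alpha z^\alpha$ satisfies
$\sum|c_\alpha z^\alpha|\le\sup_{B_q}|p|$ when
$z\in\frac15d^{-\theta}B_q$, and we may take $z_j=\|T_j\|$.

For the upper bounds we use the plan by which Boas and Khavinson
bounded~$K_d$: test the inequality on a random homogeneous polynomial
with small supremum, take the root of order equal to the degree, and
let the degree grow with the dimension. Their polynomial has
independent random signs, and Remark~\ref{signs} shows that in high
degree such signs lead here only to the exponent~$1/4$. We put the
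randomness instead into $d$~elements of even degree in an exterior
algebra. These elements commute, and their products supply both the
operators and the coefficients of the polynomial. The outcome is as
follows.

\begin{theorem}
\label{example}
Let $d$, $k$, and~$m$ be positive integers such that $m$~is even and
$2k\le d\le(k/e)^{m/2}$. There are commuting square matrices
$T_1,\dots,T_d$ of size~$2^{km}$ and a homogeneous polynomial~$P$ of
degree~$k$ such that
\[
\Bigl\|\sum_{j=1}^d z_jT_j\Bigr\|\le|z|
\quad\text{and}\quad |P(z)|\le|z|^k
\qquad(z\in\mathbb C^d),
\]
while
\[
\|P(T)\|\ge\Bigl(\frac{d}{100\,km\,e^m}\Bigr)^k.
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{balls},
assuming Theorem~\ref{example}]
The lower bounds were explained above. The polynomial~$z_1$ shows
that $R_{d,q}\le1$, so it suffices to prove the upper bounds for
large~$d$.

Put $\lambda=\sqrt{2\log d}$, let $m$ be the even integer with
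$\lambda\le m<\lambda+2$, and let $k=\lceil e^{\lambda+1}\rceil$.
Then $(k/e)^{m/2}\ge e^{\lambda^2/2}=d$, and $2k\le d$ when $d$~is
large. The number $A=100\,km\,e^m$ is $O(\lambda e^{2\lambda})$.
Since $2\sqrt2<3$, we have $A\le Ce^{3\sqrt{\log d}}$.

Take $T$ and~$P$ from Theorem~\ref{example}. Each~$T_j$ is a
contraction, so the definition of $r=R_{d,q}$ applies to the tuple
$rd^{-1/q}T$. On~$B_q$ we have $|z|\le d^{\max(0,\,1/2-1/q)}$, and
therefore
\[
\bigl(rd^{1-1/q}/A\bigr)^k\le\|P(rd^{-1/q}T)\|
\le d^{\,k\max(0,\,1/2-1/q)}.
\]
It follows that $r\le Ad^{-\theta}$. This proves
Theorem~\ref{balls}, and the case $q=\infty$ is the upper bound
for~$R_d$.

Finally, consider the tuple $T'=2Ad^{-1/2}T$. If $q>2$, then
$\sum_j\|T_j'\|^q\le(2A)^qd^{1-q/2}$, which tends to~$0$ as
$d\to\infty$. On the other hand, $\|P(T')\|\ge2^kd^{k/2}$, whereas
$|P|\le d^{k/2}$ on the unit polydisc. Since $k\to\infty$, the last
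assertion of Theorem~\ref{main} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Put $N=km$. The hypotheses force $k\ge3$ and $m\ge4$, so $N\ge12$.
Let $\Lambda$ be the complex exterior algebra on generators
$v_1,\dots,v_N$. For a subset~$S$ of $[N]=\{1,\dots,N\}$, let $v_S$
be the wedge product, in increasing order, of the~$v_a$ with
$a\in S$. We make $\Lambda$ a Hilbert space of dimension~$2^N$ by
declaring the~$v_S$ orthonormal; inner products are linear in the
first variable. The elements of degree~$j$ are the linear
combinations of the~$v_S$ with $|S|=j$.

Write $L(\omega)$ for the operator $\eta\mapsto\omega\wedge\eta$, and
put $L_S=L(v_S)$. The matrix of~$L_S$ has at most one nonzero entry,
equal to~$\pm1$, in each row and each column, so $\|L_S\|\le1$.
Elements of even degree are central in~$\Lambda$, so their
multiplication operators commute.

The first step is to show that every element~$\omega$ of degree~$m$
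satisfies
\begin{equation}
\label{eqn:wedge}
\|L(\omega)\|^2\le(ek)^{m/2}\,|\omega|^2.
\end{equation}
The triangle inequality would give only the constant $\binom Nm$,
which is at least~$k^m$. Improvements of this kind go back to
C.~N.~Yang's work on fermionic density matrices \cite{Yang}; see also
\cite{HO} and \cite{ACKK}. We include a proof because we need a bound
that is uniform in~$m$.

The operators $\gamma_a=L(v_a)+L(v_a)^*$ are self-adjoint unitaries,
and they anticommute in pairs. Let $\gamma_S$ be the product, in
increasing order, of the~$\gamma_a$ with $a\in S$. Fix unit vectors
$\eta$ and~$\xi$ of degrees $j$ and $j+m$. Since $m$~is even,
$\langle\gamma_S\eta,\xi\rangle=0$ when $|S|$~is odd. When $|S|$~is
even, reversing the order of the factors gives
$\gamma_S^*=(-1)^{|S|/2}\gamma_S=i^{|S|}\gamma_S$. In either case,
\[
|\langle\gamma_S\eta,\xi\rangle|^2
=\langle\gamma_S\eta,\xi\rangle\,\langle\gamma_S^*\xi,\eta\rangle
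=i^{|S|}\bigl\langle(\gamma_S\otimes\gamma_S)(\eta\otimes\xi),\,
\xi\otimes\eta\bigr\rangle.
\]
Multiply by~$t^{|S|}$, where $t>0$, and sum over all subsets
of~$[N]$. The result is
\begin{equation}
\label{eqn:generating}
\sum_S t^{|S|}|\langle\gamma_S\eta,\xi\rangle|^2
=\Bigl\langle\prod_{a=1}^N(I+it\,\gamma_a\otimes\gamma_a)\,
(\eta\otimes\xi),\,\xi\otimes\eta\Bigr\rangle.
\end{equation}
Each $\gamma_a\otimes\gamma_a$ is a self-adjoint unitary, so each
factor in the product has norm $(1+t^2)^{1/2}$. The terms on the left
are nonnegative, and we keep only those with $|S|=m$. For such a set,
the only term in the expansion of~$\gamma_S$ that raises the degree
by~$m$ is~$L_S$, whence
$\langle\gamma_S\eta,\xi\rangle=\langle L_S\eta,\xi\rangle$. With
$t=k^{-1/2}$, equation~\eqref{eqn:generating} now yields
\[
\sum_{|S|=m}|\langle L_S\eta,\xi\rangle|^2
\le k^{m/2}(1+1/k)^{km/2}\le(ek)^{m/2}.
\]
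By the Cauchy--Schwarz inequality,
$|\langle L(\omega)\eta,\xi\rangle|^2\le(ek)^{m/2}|\omega|^2$. The
operator $L(\omega)$ raises degrees by exactly~$m$, and elements of
different degrees are orthogonal, so \eqref{eqn:wedge} follows.

Next we choose the operators. Put $D=\binom Nm$, and note that
$k^m\le D\le N^m/m!$. Let $g_{j,S}$, for $1\le j\le d$ and $|S|=m$,
be independent standard real Gaussian variables, and define
\[
\omega_j=\frac1{\sqrt D}\sum_{|S|=m}g_{j,S}\,v_S,
\qquad G_j=L(\omega_j),
\qquad G(z)=\sum_{j=1}^d z_jG_j.
\]
The~$G_j$ commute. Let $M$ be the maximum of $\|G(u)\|$ over the unit
vectors~$u$ of~$\mathbb R^d$. We claim that
\begin{equation}
\label{eqn:moment}
\E M^{2k}\le(25N)^k.
\end{equation}

We use two standard facts about independent standard Gaussian
variables~$g_l$. First, if the~$A_l$ are $n\times n$ matrices with
$\sum_l\|A_l\|^2\le1$, then
$\E\|\sum_lg_lA_l\|\le\sqrt{2\log(2n)}$ (Theorem~4.1.1
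of~\cite{Tropp}). Second, if $F$~is a real function of the~$g_l$ with
Euclidean Lipschitz constant at most~$\sigma$, then
$\Prob(F>\E F+s)\le\exp(-s^2/(2\sigma^2))$ for $s\ge0$
(see~\cite{Ledoux}). The way we combine concentration with a net is
that of V.~Milman's proof of Dvoretzky's theorem. Bounds like
\eqref{eqn:wedge} serve as Lipschitz constants for random fermionic
operators also in~\cite{ACKK}.

For a fixed real unit vector~$u$, the matrix $G(u)$ has the same
distribution as $G_1=D^{-1/2}\sum_Sg_{1,S}L_S$. The first fact gives
\[
\E\|G_1\|\le\sqrt{2(N+1)\log2}\le\sqrt{2N}.
\]
By~\eqref{eqn:wedge}, the square of the Lipschitz constant
of~$\|G_1\|$ is at most
\[
(ek)^{m/2}/D\le(e/k)^{m/2}\le1/d.
\]
Hence $\Prob(\|G(u)\|>\sqrt{2N}+s)\le e^{-ds^2/2}$. The unit sphere
of~$\mathbb R^d$ contains a $\frac12$-net of at most $5^d$~points,
and $M$~is at most twice the maximum of $\|G(u)\|$ over this net.
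Consequently the positive part~$Y$ of $M/2-\sqrt{2N}-2$ satisfies
\[
\Prob(Y>s)\le5^de^{-d(2+s)^2/2}\le e^{-ds^2/2}\qquad(s\ge0).
\]
Integrating against $2ks^{2k-1}$ gives $\E Y^{2k}\le k!\,(2/d)^k$,
which is at most~$1$ because $d\ge2k$. By Minkowski's inequality,
$(\E M^{2k})^{1/(2k)}\le2(\sqrt{2N}+3)\le5\sqrt N$. This
proves~\eqref{eqn:moment}.

It remains to choose the polynomial. As in \cite{Varopoulos} and
\cite{Dixon}, its coefficients will be matrix entries of products of
the operators. A product of $k$~elements of degree~$m$ is a multiple
of~$v_{[N]}$, so each word $w=(w_1,\dots,w_k)$ in the letters
$1,\dots,d$ determines a real number~$a_w$ by
\[
G_{w_1}\cdots G_{w_k}v_\emptyset
=\omega_{w_1}\wedge\dots\wedge\omega_{w_k}=a_w\,v_{[N]}.
\]
Explicitly,
\[
a_w=D^{-k/2}\sum\pm\,g_{w_1,S_1}\cdots g_{w_k,S_k},
\]
where the sum runs over the $N!/(m!)^k$ ordered partitions
$(S_1,\dots,S_k)$ of~$[N]$ into sets of size~$m$. If the letters
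of~$w$ are distinct, then the products in this sum are orthonormal
random variables, and so
\[
\E a_w^2=\frac{N!}{(m!\,D)^k}\ge\frac{N!}{N^N}\ge e^{-N}.
\]
At least $(d/2)^k$ words have distinct letters. Comparing
with~\eqref{eqn:moment}, we get
\[
\E\sum_wa_w^2\ge\Bigl(\frac d{2e^m}\Bigr)^k
\ge\Bigl(\frac d{50Ne^m}\Bigr)^k\,\E M^{2k}.
\]
Since $M>0$ almost surely, we can fix values of the~$g_{j,S}$ for
which $M>0$ and
\begin{equation}
\label{eqn:choice}
\sum_wa_w^2\ge\Bigl(\frac d{50Ne^m}\Bigr)^kM^{2k}.
\end{equation}

Put $T_j=G_j/(\sqrt2\,M)$. If $z=x+iy$ with $x$ and~$y$ real, then
$\|G(z)\|\le M(|x|+|y|)\le\sqrt2\,M|z|$, so
$\|\sum_jz_jT_j\|\le|z|$. Therefore the polynomial
\[
P(z)=\Bigl\langle\Bigl(\sum_{j=1}^dz_jT_j\Bigr)^kv_\emptyset,\,
v_{[N]}\Bigr\rangle
=(\sqrt2\,M)^{-k}\sum_wa_w\,z_{w_1}\cdots z_{w_k}
\]
satisfies $|P(z)|\le|z|^k$. When we substitute $T$ for~$z$, each
word contributes a square:
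\[
\langle P(T)v_\emptyset,v_{[N]}\rangle=(2M^2)^{-k}\sum_wa_w^2.
\]
By~\eqref{eqn:choice}, this number is at least $(d/(100Ne^m))^k$, and
the proof is complete.
\end{proof}

\begin{remark}
Other choices of the parameters in Theorem~\ref{example} are also
informative. Let $C_k(d)$ be the least constant by which the
right-hand side of~\eqref{eqn:vN} must be multiplied for the
inequality to hold for all homogeneous polynomials of degree~$k$ and
all $d$-tuples of commuting contractions. Dixon \cite{Dixon} showed
that, for fixed $k\ge2$, this constant lies between constant
multiples of $d^{\lfloor(k-1)/2\rfloor/2}$ and $d^{(k-2)/2}$. Fix
$k\ge3$, and let $m$ be the least even integer that is at least
$2(\log d)/\log(k/e)$. For $d\ge2k$, Theorem~\ref{example} gives
\[
C_k(d)\ge c_k\,(\log d)^{-k}\,d^{\,k/2-2k/\log(k/e)}
\]
with $c_k>0$. Thus the exponent in Dixon's upper bound is correct up
to a factor that tends to~$1$ as $k\to\infty$.

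Alternatively, take $m=8$ and $d=\lfloor(k/e)^4\rfloor$ with
$k$~large. The matrices then have size $n=2^{8k}$, and \eqref{eqn:vN}
fails by a factor of at least $(ck)^k\ge n^{c'\log\log n}$, where $c$
and~$c'$ are positive absolute constants. The row contraction
$T/\sqrt d$ violates the corresponding inequality on the Euclidean
ball by at least the same factor. M.~Hartz, S.~Richter, and
O.~M.~Shalit \cite{HRS} proved that commuting row contractions of
size~$n$ satisfy the inequality on the ball with a constant depending
only on~$n$. We see that this constant has no polynomial bound.
\end{remark}

\begin{remark}
\label{signs}
Here is the obstruction to using independent signs. Let
$p(z)=\sum_{|\alpha|=k}\varepsilon_\alpha c_\alpha z^\alpha$, where
the~$c_\alpha$ are fixed real numbers and the~$\varepsilon_\alpha$
are independent random signs. Put $h=\lceil k/2\rceil$, and fix for
each~$\alpha$ a decomposition $\alpha=\beta+\beta'$ with
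$|\beta|=h$. For commuting contractions and unit vectors $x$
and~$y$, Grothendieck's inequality bounds
\[
\operatorname{Re}\langle p(T)x,y\rangle
=\sum_\alpha\varepsilon_\alpha c_\alpha
\operatorname{Re}\langle T^\beta x,(T^{\beta'})^*y\rangle
\]
by $K_G\max\sum_\alpha\varepsilon_\alpha c_\alpha s_\beta
t_{\beta'}$. Here $K_G$ is the real Grothendieck constant, and the
maximum is over at most $4^{d^h}$ choices of signs $s_\beta$
and~$t_{\beta'}$. Hoeffding's inequality shows that, with probability
at least $1-(4/e^2)^{d^h}$, every tuple of commuting contractions
satisfies
\begin{equation}
\label{eqn:signs}
\|p(T)\|\le2K_G\,d^{h/2}\Bigl(\sum_\alpha c_\alpha^2\Bigr)^{1/2}.
\end{equation}
The last factor is at most the supremum of~$|p|$ on the unit
polydisc. For typical signs, then, the $k$th root of the factor by
which \eqref{eqn:vN} fails is at most a constant times
$d^{1/4+1/(4k)}$.
\end{remark}

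\begin{remark}
\label{gap}
D.~Galicer, S.~Muro, and P.~Sevilla-Peris \cite{GMS} assert that
$C_k(d)$ has the exact order $d^{(k-2)/2}$ for every fixed $k\ge3$.
Since $R_d\le C_k(d)^{-1/k}$, this would give the exponent in
Theorem~\ref{main}. Their polynomial is a sum, with random signs, of
on the order of~$d^{k-1}$ monomials indexed by a partial Steiner
system. From the signs they build commuting operators for which
$\|p(T)\|$ is at least the number of monomials.

When $k\ge4$ and $d$~is large, these operators cannot in general be
contractions. Indeed, $h<k-1$, so for most choices of signs
\eqref{eqn:signs} gives $\|p(T)\|=O(d^{(h+k-1)/2})=o(d^{k-1})$ for
all commuting contractions. The Steiner condition ensures that each
operator sends a basis vector to zero or to a signed basis vector,
but for $k\ge4$ it allows many basis vectors to be sent to the same
line. The case $k=3$ is unaffected. We do not know whether the
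asserted order of $C_k(d)$ is correct when $k\ge4$.
\end{remark}

\end{document}
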